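\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}{Problem}[section]

\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\calF{\mathcal{F}}
\def\calC{\mathcal{C}}
\def\calL{\mathcal{L}}
\def\calH{\mathcal{H}}
\def\bfT{\mathbf{T}}
\def\supp{\operatorname{supp}}
\def\Reals{{\mathbb{R}}}
\def\Complexes{{\mathbb{C}}}
\def\Naturals{{\mathbb{N}}}

\begin{document}

\title{A short proof of H\"older-logarithmic stability\\ in Fourier synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the H\"older-logarithmic estimate of Isaev and Novikov for recovering a compactly supported function on $\Reals^d$ from noisy values of its Fourier transform on $[-r,r]^d$. The reconstruction and its parameters are unchanged, and the bound is slightly stronger. The proof uses no complex analysis. It rests on the fact that monomials have nonnegative Chebyshev coefficients.
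\end{abstract}

\section{Introduction}\label{S:intro}

For $d\geq 1$, we normalise \emph{the Fourier transform} and its inverse by
\[
 \calF v(\xi):=\frac{1}{(2\pi)^d}\int_{\Reals^d}e^{i\xi x}v(x)\,dx,
 \qquad
 \calF^{-1}u(x):=\int_{\Reals^d}e^{-i\xi x}u(\xi)\,d\xi .
\]
Let $v$ be an integrable function that vanishes outside a known compact set. Then $\calF v$ is the sum of an everywhere convergent power series, so its exact values on a cube determine $v$. For inexact values, one is led to two problems.

\begin{Problem}\label{Problem1}
Recover $v$ from an approximation $w$ to $\calF v$ on $[-r,r]^d$.
\end{Problem}

\begin{Problem}\label{Problem2}
From the same data, recover $\calF v$ on $[-R,R]^d$, where $R\geq r$.
\end{Problem}

Both problems have a long history in signal processing; see, for example, \cite{Gerchberg1974,Papoulis1975}. For the extrapolation of analytic functions from noisy data by polynomials, see \cite{DT2019,BDM2019}. Isaev and Novikov \cite[Theorem~3.1]{IN2020} proved an explicit \emph{H\"older-logarithmic stability} estimate for Problem~\ref{Problem1}, and they showed by examples that its logarithmic rate is essentially optimal. Later works treat data on a ball, using extrapolation along lines \cite{IN2021} or prolate spheroidal wave functions \cite{IN2022}. For $d=1$, stability bounds based on harmonic measure are given in \cite{KCT2024}. These later results do not concern the reconstruction of \cite{IN2020}, which we now recall.

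Let $\Naturals:=\{0,1,\ldots\}$, and let $(T_p)_{p\in\Naturals}$ be \emph{the Chebyshev polynomials}, so that $T_p(\cos\theta)=\cos p\theta$ and $T_p(\cosh s)=\cosh ps$. Put $\varepsilon_0:=1$ and $\varepsilon_p:=2$ for $p\geq1$. For $k\in\Naturals^d$, write $|k|:=k_1+\cdots+k_d$. For $n\in\Naturals$ and $u\in\calL^\infty([-r,r]^d)$, let
\begin{equation}\label{def_S}
 S_n[u]:=\sum_{|k|<n}a_k[u]\,\bfT_k,
 \qquad
 \bfT_k(\xi):=\prod_{j=1}^dT_{k_j}(\xi_j/r),
\end{equation}
where
\begin{equation}\label{def_a}
 a_k[u]:=\int_{[-r,r]^d}u(\xi)\,\bfT_k(\xi)\prod_{j=1}^d
 \frac{\varepsilon_{k_j}}{\pi\sqrt{r^2-\xi_j^2}}\,d\xi .
\end{equation}
The data $w$ are extended to $\Reals^d$ by
\begin{equation}\label{def_C}
 \calC_{R,n}[w](\xi):=
 \begin{cases}
  w(\xi), & \xi\in[-r,r]^d,\\
  S_n[w](\xi), & \xi\in[-R,R]^d\setminus[-r,r]^d,\\
  0, & \xi\in\Reals^d\setminus[-R,R]^d,
 \end{cases}
\end{equation}
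and $v$ is approximated by $\calF^{-1}\calC_{R,n}[w]$, with $R$ and $n$ chosen according to the noise level.

The main work in \cite{IN2020} is to bound the truncation error $\calF v-S_n[\calF v]$ on $[-R,R]^d$. There, $\calF v$ is expanded in an infinite Chebyshev series, and each coefficient is estimated by shifting $d$ contours in the complex domain. The tail is then summed by counting multi-indices, applying Taylor's theorem to $(1-\lambda)^{-d}$, and bounding the resulting binomial coefficients.

We replace all of these steps by one observation. A monomial $\xi^\alpha$ is a finite combination of the $\bfT_k$ with nonnegative coefficients, and every $|\bfT_k|$ attains its maximum over $[-R,R]^d$ at the corner $(R,\ldots,R)$. Hence any part of this combination is bounded by the value of the whole at the corner, which is $R^{|\alpha|}$. Consequently, the truncation error is at most the tail of the Taylor series of $\calF v$, taken with absolute values.

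The nonnegativity is classical. On $[-1,1]$, it underlies the approximation of monomials by polynomials of lower degree; see Newman and Rivlin \cite{NR1976}, Sachdeva and Vishnoi \cite[Chapter~3]{SV2014}, and Saibaba \cite{Saibaba2021}. Rearranging a power series into Chebyshev polynomials is also an old device; see, for example, Thacher \cite{Thacher1964}. Our contribution is to use these ideas outside the cube of data, where they give the estimate needed for Problem~\ref{Problem1}. The splitting of the error into noise and truncation, the choice of parameters, and the final use of Plancherel's identity follow \cite{IN2020}. We prove all of these steps, and no result of the works cited above is assumed.

Section~\ref{S:con} deals with Problem~\ref{Problem2}. Section~\ref{S:rec} contains the main result, Theorem~\ref{T:main}. The lemma on which both rely is proved in Section~\ref{S:L:Proof}, and Section~\ref{S:directions} records two by-products. We do not revisit the instability examples of \cite{IN2020}.

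\section{H\"older stability in Problem \ref{Problem2}}\label{S:con}

Throughout, $N,\sigma,r,\delta$ are positive numbers. The function $v:\Reals^d\to\Complexes$ satisfies
\begin{equation}\label{eq:ass}
 \|v\|_{\calL^1(\Reals^d)}\leq(2\pi)^dN,
 \qquad
 \supp(v)\subseteq\{x\in\Reals^d: |x_1|+\cdots+|x_d|\leq\sigma\},
\end{equation}
and the data satisfy
\begin{equation}\label{eq:ass2}
 \|w-\calF v\|_{\calL^\infty([-r,r]^d)}\leq\delta<N .
\end{equation}

\begin{Lemma}\label{Lemma_C}
Assume \eqref{eq:ass} and \eqref{eq:ass2}. Let $1\leq L\leq\rho$ and $R:=rL$. Then, for every integer $n\geq1$,
\[
 \|\calF v-\calC_{R,n}[w]\|_{\calL^\infty([-R,R]^d)}
 \leq 2^d(4L)^{n-1}\delta+Ne^{r\sigma\rho}\left(\frac{L}{\rho}\right)^{n}.
\]
\end{Lemma}

The proof is given in Section~\ref{S:L:Proof}. We apply the lemma with the parameters of \cite{IN2020}. For $\tau\in[0,1]$, these are
\begin{equation}\label{def_L}
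 L_\tau(\delta):=\max\left\{1,\ \frac14\left(\frac{(1-\tau)\ln\frac N\delta}{r\sigma}\right)^{\tau}\right\},
 \qquad
 R_\tau(\delta):=rL_\tau(\delta),
\end{equation}
and
\begin{equation}\label{def_n}
 n_\tau(\delta):=\left\lceil\frac{(2-\tau)\ln\frac N\delta}{\ln3+\frac1\tau\ln(4L_\tau(\delta))}\right\rceil
 \quad\text{for }\tau>0,
 \qquad n_0(\delta):=0 .
\end{equation}
We write $\calC^*_{\tau,\delta}:=\calC_{R_\tau(\delta),n_\tau(\delta)}$.

\begin{Corollary}\label{Corollary_C}
Assume \eqref{eq:ass} and \eqref{eq:ass2}. Then, for every $\tau\in[0,1]$,
\[
 \|\calF v-\calC^*_{\tau,\delta}[w]\|_{\calL^\infty([-R_\tau(\delta),R_\tau(\delta)]^d)}
 \leq(2^d+1)\,N\left(\frac\delta N\right)^{(1-\tau)^2}.
\]
\end{Corollary}

\begin{proof}
Let $L:=L_\tau(\delta)$. If $L=1$, then the left-hand side is at most $\delta$, and $\delta\leq N(\delta/N)^{(1-\tau)^2}$ because $\delta<N$.

If $L>1$, then $0<\tau<1$. Define $\rho$ and $\eta$ by
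\begin{equation}\label{def_eta}
 e^{r\sigma\rho}=(N/\delta)^{1-\tau},
 \qquad
 (3\rho)^\eta=Ne^{r\sigma\rho}/\delta=(N/\delta)^{2-\tau}.
\end{equation}
By \eqref{def_L}, we have $4L=\rho^\tau$, so $\rho\geq4L$ and $\eta>0$. By \eqref{def_n}, we have $n_\tau(\delta)=\lceil\eta\rceil$. Since $\lceil\eta\rceil-1\leq\eta\leq\lceil\eta\rceil$, Lemma~\ref{Lemma_C} bounds the left-hand side by
\begin{equation}\label{eq:balance}
 2^d(4L)^\eta\delta+(3\rho)^\eta\delta\left(\frac L\rho\right)^\eta
 \leq(2^d+1)(4L)^\eta\delta .
\end{equation}
Finally, $(4L)^\eta\leq(3\rho)^{\tau\eta}=(N/\delta)^{\tau(2-\tau)}$ and $1-\tau(2-\tau)=(1-\tau)^2$.
\end{proof}

\begin{Remark}
Bound \eqref{eq:balance} holds for arbitrary $1\leq L\leq\rho$, provided that $n=\lceil\eta\rceil$ and $(3\rho)^\eta=Ne^{r\sigma\rho}/\delta$. This gives the H\"older estimate \cite[Theorem~2.2]{IN2020} as well, with $2^d+1$ in place of $(16/3)^dR/r$.
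\end{Remark}

\section{H\"older-logarithmic stability in Problem \ref{Problem1}}\label{S:rec}

For an integer $m>0$ and $v$ in the Sobolev space $\calH^m(\Reals^d)$, let
\[
 |v|_{\calH^m(\Reals^d)}:=\Bigg(\sum_{j=1}^d
 \bigg\|\frac{\partial^mv}{\partial x_j^m}\bigg\|_{\calL^2(\Reals^d)}^2\Bigg)^{1/2}.
\]

\begin{Theorem}\label{T:main}
Assume \eqref{eq:ass} and \eqref{eq:ass2}. Let $v\in\calH^m(\Reals^d)$ and $|v|_{\calH^m(\Reals^d)}\leq\gamma$, where $m>0$ is an integer and $\gamma>0$. Then, for every $\tau\in[0,1]$,
\begin{equation}\label{eq:main}
\begin{aligned}
 \|v-\calF^{-1}\calC^*_{\tau,\delta}[w]\|_{\calL^2(\Reals^d)}
 \leq{}&\left(11\sqrt r\right)^dN\,(L_\tau(\delta))^{d/2}\left(\frac\delta N\right)^{(1-\tau)^2}\\
 &+\gamma\,(rL_\tau(\delta))^{-m}.
\end{aligned}
\end{equation}
\end{Theorem}

Theorem~3.1 of \cite{IN2020} is the same statement with $20$ in place of $11$ and $(L_\tau(\delta))^{d/2+1}$ in place of $(L_\tau(\delta))^{d/2}$. Since $L_\tau(\delta)\geq1$, it follows from \eqref{eq:main}.

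\begin{proof}
Let $R:=R_\tau(\delta)$ and $K:=[-R,R]^d$. By Plancherel's identity, the left-hand side of \eqref{eq:main} is at most
\[
 (2\pi)^{d/2}\|\calF v-\calC^*_{\tau,\delta}[w]\|_{\calL^2(K)}
 +(2\pi)^{d/2}\|\calF v\|_{\calL^2(\Reals^d\setminus K)}.
\]
The cube $K$ has volume $(2R)^d$. Thus, by Corollary~\ref{Corollary_C}, the first term is at most
\[
 (2^d+1)(4\pi R)^{d/2}N(\delta/N)^{(1-\tau)^2},
\]
and $(2^d+1)(4\pi)^{d/2}\leq(6\sqrt\pi)^d\leq11^d$. Outside $K$, we have $\sum_j\xi_j^{2m}\geq R^{2m}$. Hence the square of the second term is at most
\[
 \frac{(2\pi)^d}{R^{2m}}\int_{\Reals^d}\sum_{j=1}^d\xi_j^{2m}\,|\calF v(\xi)|^2\,d\xi
 =\frac{|v|^2_{\calH^m(\Reals^d)}}{R^{2m}}\leq\frac{\gamma^2}{R^{2m}} .
\]
Substituting $R=rL_\tau(\delta)$ gives \eqref{eq:main}.
\end{proof}

\section{Proof of Lemma \ref{Lemma_C}}\label{S:L:Proof}

We use three elementary facts about the Chebyshev polynomials.
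\begin{itemize}
\item[(a)] \emph{We have $a_k[\bfT_k]=1$, and $a_k[\bfT_l]=0$ for $l\neq k$.} After the substitution $\xi_j=r\cos\theta_j$ in \eqref{def_a}, this is the orthogonality of the cosines on $[0,\pi]$.

\item[(b)] \emph{The power $t^p$ is a combination of $T_0(t),\ldots,T_p(t)$ with nonnegative coefficients.} Indeed, $\cos^p\theta=2^{-p}\sum_{q=0}^p\binom pq\cos((p-2q)\theta)$ by the binomial theorem.

\item[(c)] \emph{If $L\geq1$ and $t\in[-L,L]$, then $|T_p(t)|\leq T_p(L)\leq(2L)^p/\varepsilon_p$.} Indeed, $|T_p|$ is even, is at most $1$ on $[-1,1]$, and equals $\cosh ps$ at the point $\cosh s$. Also, $2\cosh ps\leq(2\cosh s)^p$ for $p\geq1$.
\end{itemize}

\begin{Lemma}\label{L:monomial}
Let $R\geq r$, $\alpha\in\Naturals^d$, and $u_\alpha(\xi):=\xi_1^{\alpha_1}\cdots\xi_d^{\alpha_d}$. If $|\alpha|<n$, then $S_n[u_\alpha]=u_\alpha$. In all cases,
\[
 \|u_\alpha-S_n[u_\alpha]\|_{\calL^\infty([-R,R]^d)}\leq R^{|\alpha|}.
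\]
\end{Lemma}

\begin{proof}
Applying (b) to each $\xi_j/r$, we write $u_\alpha=\sum_{|k|\leq|\alpha|}c_k\bfT_k$ with all $c_k\geq0$. By (a),
\[
 u_\alpha-S_n[u_\alpha]=\sum_{n\leq|k|\leq|\alpha|}c_k\bfT_k .
\]
This sum is empty if $|\alpha|<n$. By (c), its absolute value on $[-R,R]^d$ is at most
\[
 \sum_{|k|\leq|\alpha|}c_k\bfT_k(R,\ldots,R)=u_\alpha(R,\ldots,R)=R^{|\alpha|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma_C}]
On $[-r,r]^d$, the error is at most $\delta$, which is within the required bound. At the other points $\xi\in[-R,R]^d$, it equals
\[
 S_n[\calF v-w](\xi)+\big(\calF v-S_n[\calF v]\big)(\xi).
\]

Consider the first term. On $[-r,r]^d$ we have $|\bfT_k|\leq1$, and the weight $1/(\pi\sqrt{r^2-t^2})$ has integral $1$ over $[-r,r]$. Hence $|a_k[\calF v-w]|\leq\delta\,\varepsilon_{k_1}\cdots\varepsilon_{k_d}$, and (c) gives
\[
 |S_n[\calF v-w](\xi)|
 \leq\delta\sum_{|k|<n}(2L)^{|k|}
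 \leq\delta\,(4L)^{n-1}\sum_{k\in\Naturals^d}2^{-|k|}
 =2^d(4L)^{n-1}\delta .
\]

For the second term, we expand $e^{i\xi x}$ in its power series to get
\[
 \calF v=\sum_{\alpha\in\Naturals^d}b_\alpha u_\alpha,
 \qquad
 b_\alpha:=\frac1{(2\pi)^d}\int_{\Reals^d}\prod_{j=1}^d\frac{(ix_j)^{\alpha_j}}{\alpha_j!}\,v(x)\,dx .
\]
By \eqref{eq:ass},
\begin{equation}\label{eq:taylor}
 \sum_{\alpha\in\Naturals^d}|b_\alpha|(r\rho)^{|\alpha|}
 \leq\frac1{(2\pi)^d}\int_{\Reals^d}e^{r\rho(|x_1|+\cdots+|x_d|)}|v(x)|\,dx
 \leq Ne^{r\sigma\rho}.
\end{equation}
Since $R\leq r\rho$, the finiteness of this integral justifies the expansion and shows that it converges uniformly on $[-R,R]^d$. We may therefore apply $S_n$ term by term. By Lemma~\ref{L:monomial} and \eqref{eq:taylor},
\[
 \big|\big(\calF v-S_n[\calF v]\big)(\xi)\big|
 \leq\sum_{|\alpha|\geq n}|b_\alpha|(r\rho)^{|\alpha|}\left(\frac L\rho\right)^{|\alpha|}
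 \leq Ne^{r\sigma\rho}\left(\frac L\rho\right)^n .
\]
Adding the two bounds proves the lemma.
\end{proof}

\section{Further developments}\label{S:directions}

\subsection{Functions without compact support}

The proof of Lemma~\ref{Lemma_C} uses \eqref{eq:ass} only in the last inequality of \eqref{eq:taylor}. Thus the lemma holds for every $v$ for which the middle expression in \eqref{eq:taylor} is finite, with that expression in place of $Ne^{r\sigma\rho}$.

\subsection{Data on a ball}

The procedure of \cite{IN2021} applies the one-dimensional operator $S_n$ to the data on each line through the origin. Let $r\leq R\leq\lambda$, and suppose that
\[
 Q_v(\lambda):=\frac1{(2\pi)^d}\int_{\Reals^d}e^{\lambda|x|}|v(x)|\,dx<\infty .
\]
For a unit vector $\theta$, the Taylor coefficients $b_p$ of $t\mapsto\calF v(t\theta)$ satisfy $\sum_p|b_p|\lambda^p\leq Q_v(\lambda)$. So Lemma~\ref{L:monomial} with $d=1$ bounds the truncation error for $|t|\leq R$ by $Q_v(\lambda)(R/\lambda)^n$. The corresponding term in \cite[Lemma~5.1]{IN2021} has the same form, with an additional factor $4$ and under the condition $R\leq\lambda/2$.

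\begin{thebibliography}{99}

\bibitem{BDM2019}
D.~Batenkov, L.~Demanet, H.N.~Mhaskar,
Stable soft extrapolation of entire functions,
\textit{Inverse Problems}, \textbf{35}(1) (2019), 015011.

\bibitem{DT2019}
L.~Demanet, A.~Townsend,
Stable extrapolation of analytic functions,
\textit{Foundations of Computational Mathematics}, \textbf{19} (2019), 297--331.

\bibitem{Gerchberg1974}
R.W.~Gerchberg,
Super-resolution through error energy reduction,
\textit{Optica Acta}, \textbf{21}(9) (1974), 709--720.

\bibitem{IN2020}
M.~Isaev, R.G.~Novikov,
H\"older-logarithmic stability in Fourier synthesis,
\textit{Inverse Problems}, \textbf{36}(12) (2020), 125003.
Statement numbers refer to arXiv:2005.01414.

\bibitem{IN2021}
M.~Isaev, R.G.~Novikov,
Stability estimates for reconstruction from the Fourier transform on the ball,
\textit{Journal of Inverse and Ill-posed Problems}, \textbf{29}(3) (2021), 421--433.
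Statement numbers refer to arXiv:2007.12013.

\bibitem{IN2022}
M.~Isaev, R.G.~Novikov,
Reconstruction from the Fourier transform on the ball via prolate spheroidal wave functions,
\textit{Journal de Math\'ematiques Pures et Appliqu\'ees}, \textbf{163} (2022), 318--333.

\bibitem{KCT2024}
M.~Karamehmedovi\'c, M.S.~Car{\o}e, F.~Triki,
Estimates on the stability constant for the truncated Fourier transform,
arXiv:2407.06656 (2024).

\bibitem{NR1976}
D.J.~Newman, T.J.~Rivlin,
Approximation of monomials by lower degree polynomials,
\textit{Aequationes Mathematicae}, \textbf{14} (1976), 451--455.

\bibitem{Papoulis1975}
A.~Papoulis,
A new algorithm in spectral analysis and band-limited extrapolation,
\textit{IEEE Transactions on Circuits and Systems}, \textbf{22}(9) (1975), 735--742.

\bibitem{SV2014}
S.~Sachdeva, N.K.~Vishnoi,
Faster algorithms via approximation theory,
\textit{Foundations and Trends in Theoretical Computer Science}, \textbf{9}(2) (2014), 125--210.

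\bibitem{Saibaba2021}
A.K.~Saibaba,
Approximating monomials using Chebyshev polynomials,
arXiv:2101.06818 (2021).

\bibitem{Thacher1964}
H.C.~Thacher,
Conversion of a power to a series of Chebyshev polynomials,
\textit{Communications of the ACM}, \textbf{7}(3) (1964), 181--182.

\end{thebibliography}
\end{document}
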